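\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=*,itemsep=3pt,topsep=5pt}

\title[Triangles and the Monge--Amp\`ere eigenvalue]
{Triangles minimize the planar Monge--Amp\`ere eigenvalue: a short proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gu's theorem that, at fixed area, no bounded planar convex domain has a smaller Monge--Amp\`ere eigenvalue than a triangle. Every convex polygon is, chord by chord, an average of triangles of the same area, and a geometric mean of their eigenfunctions is a subsolution on the polygon. Apart from the existence of eigenfunctions, the proof needs only differential calculus. The construction also shows that there are no other minimizers.
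\end{abstract}
\maketitle

\section{Introduction and statement of the main result}

This paper gives an elementary proof of the planar case of Le's simplex conjecture \cite[Conjecture~1.5(i)]{Le2018}, which was recently settled by Gu \cite{Gu}.

\medskip
Let $\Omega\subset\R^n$ be a bounded convex domain, and consider the problem
\begin{equation}\label{eq:MA}
 \det D^2u=\lambda|u|^n\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
For smooth, uniformly convex $\Omega$, it was solved by Lions \cite{Lions} and put in variational form by Tso \cite{Tso}. Le \cite[Theorem~1.1(ii), (iii)]{Le2018} removed these restrictions: \emph{for every bounded convex domain $\Omega$, exactly one number $\lambda=\lambda[\Omega]>0$ admits a nonzero convex solution $u\in C(\overline\Omega)\cap C^\infty(\Omega)$ of \eqref{eq:MA}.} This statement defines the Monge--Amp\`ere eigenvalue $\lambda[\Omega]$, and it is the only result on \eqref{eq:MA} that we use.

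\medskip
The eigenvalue satisfies a Brunn--Minkowski inequality, due to Salani \cite{Salani}, and at fixed volume it is largest for ellipsoids, by Brandolini--Nitsch--Trombetti \cite{BNT}. Le \cite{Le2018} carried both results over to nonsmooth domains and conjectured that the eigenvalue is smallest for simplices. In the plane, this is the following theorem \cite[Theorem~1.1]{Gu}.

\begin{theorem}[Triangles have the least Monge--Amp\`ere eigenvalue at fixed area]\label{thm:main}
If $\Omega\subset\R^2$ is a bounded convex domain and $T$ is a triangle of the same area, then
\begin{equation}\label{eq:main}
 \lambda[\Omega]\geq\lambda[T].
\end{equation}
\end{theorem}

Gu conjectured that equality forces $\Omega$ to be a triangle. This follows from our method with some additional work; see Theorem~\ref{thm:equality}.

\medskip
Triangles are also extremal in the planar case of Ball's reverse isoperimetric inequality \cite{Ball} and in Mahler's inequality for the area product \cite{Mahler}. Like Mahler, Gu removes the vertices of a polygon one at a time, using parallel chord movements \cite{RS,CG}. To control the Rayleigh quotient along a movement, Gu rewrites the Monge--Amp\`ere energy through full and partial Legendre transforms and estimates it on convex envelopes. That proof also relies on the global Lipschitz regularity of eigenfunctions and on the continuity of $\lambda[\Omega]$ in $\Omega$.

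\medskip
Our proof of Theorem~\ref{thm:main} is pointwise and needs none of these tools. It has three parts.
\begin{enumerate}
\item Suppose that the vertical chords of a domain are weighted averages of those of several other domains. Then a geometric mean of their eigenfunctions is a subsolution of \eqref{eq:MA}, with the least of their eigenvalues. This comes down to the Cauchy--Schwarz inequality. See Proposition~\ref{prop:mean}.
\item Every convex polygon is such an average of triangles having the same area as the polygon. See Lemma~\ref{lem:triangles}.
\item We take a polygon slightly larger than $\Omega$, and apply the second derivative test to the ratio of the eigenfunction of $\Omega$ to the subsolution.
\end{enumerate}

The idea of comparing eigenvalues chord by chord comes from \cite{Gu}, and (i) is a pointwise counterpart of \cite[Theorem~3.1]{Gu}. The averages in (i) are McMullen's fiber combinations \cite{McMullen}. Our geometric mean amounts to an infimal convolution of negative logarithms of eigenfunctions. Taken in all variables, this is a known way to prove Brunn--Minkowski inequalities; see Colesanti \cite{Colesanti} and Crasta--Fragal\`a \cite{CF}, and also Alvarez--Lasry--Lions \cite{ALL}. Here it is taken in one variable only. Part (ii) rests on the classical expansion of a concave function in tent functions, and (iii) is Barta's comparison argument \cite{Barta}.

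\medskip
From now on, a convex domain is a nonempty bounded open convex set $K\subset\R^2$; in particular, triangles and polygons are open. We denote its area by $|K|$ and its vertical chords by $K(x)=\{y:(x,y)\in K\}$. We identify a symmetric $2\times2$ matrix $Q$ with its quadratic form $Q(\xi,\eta)$, and write $Q>0$ if it is positive definite. Recall that $Q'\geq Q>0$ implies $\det Q'\geq\det Q$, with equality only if $Q'=Q$. For a positive smooth function $f$, put
\[
 Q_f=-\frac{D^2f}{f}.
\]
By a \emph{positive eigenfunction} of $K$ we mean $f=-u$, with $u$ as in Le's theorem. It is concave, nonzero, and vanishes on $\partial K$, so it is positive in $K$. Equation \eqref{eq:MA} then gives
\begin{equation}\label{eq:eigen}
 Q_f>0,\qquad \det Q_f=\lambda[K]\quad\text{in }K.
\end{equation}

If $A$ is an invertible affine map, the chain rule shows that $f\circ A^{-1}$ is a positive eigenfunction of $AK$, with $|AK|^2\lambda[AK]=|K|^2\lambda[K]$. In particular,
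\begin{equation}\label{eq:affine}
 |T'|^2\lambda[T']=|T|^2\lambda[T]\quad\text{for any two triangles }T,T'.
\end{equation}

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:mean} constructs the subsolution. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and then treats two by-products, the centrally symmetric case and the case of equality.

\section{Quadratic forms, fiber combinations, and subsolutions}\label{sec:mean}

The goal of this section is Proposition~\ref{prop:mean}. Fix weights $\alpha_1,\dots,\alpha_N>0$ with $\sum_i\alpha_i=1$.

\subsection{An inequality for quadratic forms}

\begin{lemma}\label{lem:forms}
Let $Q_1,\dots,Q_N$ be positive definite forms on $\R^2$ with $\det Q_i\geq\Lambda>0$. There is a positive definite form $Q$ with $\det Q=\Lambda$ such that
\[
 \sum_i\alpha_iQ_i(\xi,\eta_i)\geq Q\Bigl(\xi,\sum_i\alpha_i\eta_i\Bigr)
 \quad\text{for all }\xi,\eta_1,\dots,\eta_N\in\R.
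\]
\end{lemma}

\begin{proof}
Completing the square gives $c_i>0$ and $m_i\in\R$ with
\[
 Q_i(\xi,\eta)=(\det Q_i)\,c_i\,\xi^2+\frac{(\eta+m_i\xi)^2}{c_i}.
\]
Put $c=\sum_i\alpha_ic_i$ and $m=\sum_i\alpha_im_i$. By the Cauchy--Schwarz inequality,
\[
 \sum_i\alpha_i\frac{(\eta_i+m_i\xi)^2}{c_i}\geq\frac1c\Bigl(\sum_i\alpha_i\eta_i+m\xi\Bigr)^2.
\]
Hence we may take $Q(\xi,\eta)=\Lambda c\,\xi^2+(\eta+m\xi)^2/c$.
\end{proof}

\subsection{The geometric mean of eigenfunctions}

Let $K,K_1,\dots,K_N$ be convex domains with the same projection $J$ on the $x$-axis. We call $K$ the \emph{fiber combination} of the $K_i$ with weights $\alpha_i$ if
\begin{equation}\label{eq:fiber}
 K(x)=\alpha_1K_1(x)+\dots+\alpha_NK_N(x)\quad\text{for all }x\in J.
\end{equation}
That is, each endpoint of $K(x)$ is the weighted average of the corresponding endpoints of the $K_i(x)$.

\begin{proposition}\label{prop:mean}
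Let $K$ be a fiber combination of $K_1,\dots,K_N$, and suppose that $\lambda[K_i]\geq\Lambda>0$ for all $i$. Then there is a positive function $g\in C^\infty(K)$ with
\[
 Q_g>0,\qquad\det Q_g\geq\Lambda\quad\text{in }K.
\]
\end{proposition}

\begin{proof}
Let $f_i$ be a positive eigenfunction of $K_i$.

\medskip
\emph{Step 1. Matching the chords.} We find smooth functions $p,y_1,\dots,y_N$ of $(x,y)\in K$ such that
\begin{equation}\label{eq:match}
 y_i\in K_i(x),\qquad \sum_i\alpha_iy_i=y,\qquad \frac{\partial_yf_i}{f_i}(x,y_i)=p\quad\text{for every }i.
\end{equation}
On the bounded interval $K_i(x)$, the function $\log f_i(x,\cdot)$ has negative second derivative by \eqref{eq:eigen}, and it tends to $-\infty$ at both ends. Its derivative is therefore a decreasing bijection from $K_i(x)$ onto $\R$. Let $p\mapsto Y_i(x,p)$ be the inverse. By the implicit function theorem, $Y_i$ is smooth on $J\times\R$ and $\partial_pY_i<0$. Thus $Y=\sum_i\alpha_iY_i$ satisfies $\partial_pY<0$, and $Y(x,\cdot)$ maps $\R$ onto $K(x)$ by \eqref{eq:fiber}. The equation $Y(x,p)=y$ now defines a smooth function $p$ on $K$, and $y_i=Y_i(x,p)$ satisfies \eqref{eq:match}.

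\medskip
\emph{Step 2. Differentiating the mean.} Define positive smooth functions on $K$ by
\[
 \phi_i(x,y)=f_i\bigl(x,y_i(x,y)\bigr),\qquad g=\prod_i\phi_i^{\alpha_i}.
\]
Fix $(x,y)\in K$. Let $Q_i$ be the matrix $Q_{f_i}$ at the point $(x,y_i)$. By \eqref{eq:eigen}, Lemma~\ref{lem:forms} applies to these matrices and gives a form $Q$. For $(\xi,\eta)\in\R^2$, let primes denote derivatives at $t=0$ along the line $(x+t\xi,y+t\eta)$. The chain rule and \eqref{eq:match} give
\begin{equation}\label{eq:chain}
 -\frac{\phi_i''}{\phi_i}=Q_i(\xi,y_i')-p\,y_i'',\qquad
 \sum_i\alpha_iy_i'=\eta,\qquad \sum_i\alpha_iy_i''=0.
\end{equation}
Differentiating the identity $g'/g=\sum_i\alpha_i\phi_i'/\phi_i$ along the line, we find
\[
 -\frac{g''}{g}=-\sum_i\alpha_i\frac{\phi_i''}{\phi_i}
 +\sum_i\alpha_i\Bigl(\frac{\phi_i'}{\phi_i}-\frac{g'}{g}\Bigr)^2.
\]
When we substitute \eqref{eq:chain}, the terms $p\,y_i''$ cancel because $p$ does not depend on $i$. Hence
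\begin{equation}\label{eq:key}
 Q_g(\xi,\eta)=\sum_i\alpha_iQ_i(\xi,y_i')
 +\sum_i\alpha_i\Bigl(\frac{\phi_i'}{\phi_i}-\frac{g'}{g}\Bigr)^2\geq Q(\xi,\eta).
\end{equation}
Thus $Q_g\geq Q>0$, and $\det Q_g\geq\det Q=\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We write a polygon as a fiber combination of triangles, and then compare the resulting subsolution with the eigenfunction of $\Omega$.

\subsection{Decomposition into triangles}

\begin{lemma}\label{lem:triangles}
In suitable Cartesian coordinates, every convex polygon $P$ is a fiber combination of finitely many triangles, each of area $|P|$.
\end{lemma}

\begin{proof}
Choose coordinates so that $(0,0)$ and $(d,0)$, with $d>0$, are points of $\overline P$ at maximal distance. Then $\overline P$ contains the segment between them, and every point of $\overline P$ other than these two satisfies $0<x<d$. Therefore
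\begin{equation}\label{eq:position}
 P=\{(x,y):0<x<d,\ -a(x)<y<b(x)\},
\end{equation}
where $a,b\geq0$ are continuous, concave and piecewise affine on $[0,d]$, and vanish at $0$ and $d$.

For $0<s<d$, let $\tau_s(x)=\min\{x/s,(d-x)/(d-s)\}$ be the tent function with peak at $s$. We can write
\[
 b=\sum_{i=1}^k\beta_i\tau_{s_i},\qquad a=\sum_{i=k+1}^N\beta_i\tau_{s_i},\qquad\beta_i>0,
\]
where one of the sums may be empty. Indeed, for each corner $s_i$ of $b$, subtract from $b$ the positive multiple of $\tau_{s_i}$ that has the same jump in slope. What remains is affine and vanishes at $0$ and $d$, so it is zero. The same applies to $a$.

Put $h=\sum_{i=1}^N\beta_i$. Each tent has integral $d/2$, so $|P|=hd/2$. Let $T_i$ be the triangle with chords
\[
 T_i(x)=\bigl(0,h\tau_{s_i}(x)\bigr)\quad\text{if }i\leq k,\qquad
 T_i(x)=\bigl(-h\tau_{s_i}(x),0\bigr)\quad\text{if }i>k,
\]
for $0<x<d$. Then $|T_i|=hd/2$, and $P(x)=\sum_i\alpha_iT_i(x)$ with $\alpha_i=\beta_i/h$.
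\end{proof}

\subsection{Comparison with the subsolution}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P$ be any convex polygon containing $\overline\Omega$. By Lemma~\ref{lem:triangles} and \eqref{eq:affine}, it is a fiber combination of triangles with eigenvalue $\Lambda=|T|^2\lambda[T]/|P|^2$. Let $g\in C^\infty(P)$ be given by Proposition~\ref{prop:mean}, and let $f$ be a positive eigenfunction of $\Omega$.

The ratio $f/g$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$, so it attains its maximum $M>0$ at a point of $\Omega$. At that point $f=Mg$ and $D^2f\leq MD^2g$, whence $Q_f\geq Q_g>0$. Taking determinants, we obtain
\[
 \lambda[\Omega]=\det Q_f\geq\det Q_g\geq\frac{|T|^2}{|P|^2}\,\lambda[T].
\]
Now take for $P$ the interior of the convex hull of those closed squares of the grid $\varepsilon\mathbb Z^2$ that meet $\overline\Omega$. It contains $\overline\Omega$ and lies within distance $\sqrt2\,\varepsilon$ of it. As $\varepsilon\to0$, we have $|P|\to|\Omega|=|T|$, and \eqref{eq:main} follows.
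\end{proof}

\begin{remark}
The same proof recovers \cite[Theorem~3.5]{Gu}: if $\Omega=-\Omega$ and $S$ is a square of the same area, then $\lambda[\Omega]\geq\lambda[S]$. In this case the grid polygon $P$ is centrally symmetric. Choosing in Lemma~\ref{lem:triangles} a diameter through its center, we have $a(x)=b(d-x)$. So $P$ is the fiber combination, with weights $2\beta_i/h$ for $i\leq k$, of the parallelograms with chords $\bigl(-\frac h2\tau_{s_i}(d-x),\frac h2\tau_{s_i}(x)\bigr)$. Each is an affine image of $S$ and has area $|P|$.
\end{remark}

\subsection{The case of equality}

The square term in \eqref{eq:key} was discarded above. Keeping it gives the following supplement, which is not needed for Theorem~\ref{thm:main}.

\begin{theorem}[Only triangles attain the minimum]\label{thm:equality}
If equality holds in \eqref{eq:main}, then $\Omega$ is a triangle.
\end{theorem}

\begin{proof}
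Suppose that $\lambda[\Omega]=\lambda[T]=:\Lambda$ and that $\Omega$ is not a triangle.

\medskip
\emph{Step 1. Splitting the domain.} Using a diameter, write $\Omega$ in the form \eqref{eq:position}, where $a,b$ are continuous and concave on $[0,d]$ and vanish at both ends. We claim that $(a,b)$ is the sum of two linearly independent pairs $(a_1,b_1)$ and $(a_2,b_2)$ with these same properties. If neither $a$ nor $b$ is zero, take $(a,0)$ and $(0,b)$. Otherwise we may assume $a=0$, and we take $a_1=a_2=0$. Since $b$ is not a multiple of a tent, the support of the measure $b''$ contains two points of $(0,d)$. Choose $s$ strictly between them, and an affine function $\ell\geq b$ with $\ell(s)=b(s)$. Define $b_1$ by requiring $b_1(x)+\ell(d)x/d$ to equal $b$ on $[0,s]$ and $\ell$ on $[s,d]$, and let $b_2=b-b_1$. Both functions are concave and vanish at $0$ and $d$. Of the two intervals, $b_1$ is affine only on $[s,d]$ and $b_2$ only on $[0,s]$. This proves the claim.

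Put
\[
 \alpha_i=\frac1{|\Omega|}\int_0^d(a_i+b_i)\,dx,\qquad
 K_i=\{(x,y):0<x<d,\ -a_i(x)<\alpha_iy<b_i(x)\}.
\]
Then $K_1\neq K_2$, both have area $|\Omega|$, and $\Omega$ is their fiber combination with weights $\alpha_1,\alpha_2$. By Theorem~\ref{thm:main}, $\lambda[K_i]\geq\Lambda$. We apply Proposition~\ref{prop:mean} and keep the notation of its proof.

\medskip
\emph{Step 2. The subsolution is a solution.} We use Picone's argument, in the spirit of Le's nonlinear integration by parts \cite[Proposition~1.7]{Le2018}. Let $f$ be a positive eigenfunction of $\Omega$, and let $C>0$ be the cofactor matrix of $-D^2f$. Its rows are divergence free and $\det C=\Lambda f^2$. Together with the arithmetic--geometric mean inequality, this gives
\[
 -\operatorname{div}(CDf)=2\Lambda f^2,\qquad
 -\frac{\operatorname{div}(CDg)}{g}=\operatorname{tr}(CQ_g)\geq2f\sqrt{\Lambda\det Q_g}.
\]
For $\varepsilon>0$, the function $\psi=\max\{f-\varepsilon,0\}$ is Lipschitz with compact support in $\Omega$. Integrating by parts, and using $Cw\cdot w\geq0$ for $w=D\psi-(\psi/g)Dg$, we get
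\[
 2\int_\Omega f\psi^2\sqrt{\Lambda\det Q_g}
 \leq\int_\Omega CDg\cdot D\Bigl(\frac{\psi^2}{g}\Bigr)
 \leq\int_\Omega CD\psi\cdot D\psi
 =\int_\Omega CDf\cdot D\psi=2\Lambda\int_\Omega f^2\psi.
\]
As $\varepsilon\to0$, monotone convergence yields $\int_\Omega f^3\sqrt{\det Q_g}\leq\sqrt\Lambda\int_\Omega f^3$. Since $\det Q_g\geq\Lambda$, we conclude that $\det Q_g=\Lambda$ throughout $\Omega$.

\medskip
\emph{Step 3. The two domains coincide.} By Step 2, $Q_g=Q$ in \eqref{eq:key} at every point. The square term therefore vanishes in all directions, so $\phi_1/\phi_2$ is constant. Rescaling $f_2$ does not change $p,y_1,y_2$, and so we may assume $\phi_1=\phi_2$. Logarithmic differentiation in $y$ gives $p\,\partial_yy_1=p\,\partial_yy_2$. As $p$ has just one zero on each chord, $y_2-y_1$ is a smooth function $\sigma(x)$ of $x$ alone. Since $y_i(x,\cdot)$ maps $\Omega(x)$ onto $K_i(x)$, it follows that
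\[
 K_2(x)=K_1(x)+\sigma(x),\qquad f_1(x,y)=f_2\bigl(x,y+\sigma(x)\bigr)\quad\text{in }K_1.
\]
Taking Hessian determinants in the last identity gives
\[
 \bigl(\lambda[K_1]-\lambda[K_2]\bigr)f_2^2=\sigma''\,\partial_yf_2\,\partial_y^2f_2\quad\text{in }K_2.
\]
On each chord, $\partial_y^2f_2<0$ and $\partial_yf_2$ has exactly one zero. Evaluating at that zero gives $\lambda[K_1]=\lambda[K_2]$, and evaluating elsewhere then gives $\sigma''=0$. Finally, $\sigma$ tends to $0$ at both ends of $(0,d)$, because the $a_i$ and $b_i$ do. Thus $\sigma=0$ and $K_1=K_2$, a contradiction.
\end{proof}

\end{document}
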